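\documentclass{amsart}

\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\simpl}{\mathbf{\Delta}}
\newcommand{\Tsimpl}{\widetilde{\mathbf{\Delta}}}
\newcommand{\Tinert}{\widetilde{\mathbf{I}}}
\newcommand{\Tcontr}{\widetilde{\mathbf{C}}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pre}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lilh}{\mathsf{h}}
\newcommand{\lilj}{\mathsf{j}}
\newcommand{\lilk}{\mathsf{k}}
\newcommand{\lilu}{\mathsf{u}}
\newcommand{\culf}{\textup{culf}}
\newcommand{\ikeo}{\textup{ikeo}}
\newcommand{\std}{\textup{std}}
\newcommand{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\QSym}{QSym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
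\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem*{untheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{noname}{8pt}{8pt}{}{}{\bfseries}{.}{5pt}{\thmnumber{#2}\thmnote{.\ #3}}
\theoremstyle{noname}
\newtheorem{blanko}[theorem]{}

\begin{document}

\title[A short proof of the universal property]{A short proof of the universal property of the decomposition space of quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hackney, Kock, and Steinebrunner lifted the Aguiar--Bergeron--Sottile theorem to decomposition spaces. They showed that if $M$ is complete and has indecomposable identities, then every conservatively $M$-graded decomposition space $X$ with a zeta function admits a unique compatible ikeo-culf span $X\leftarrow W\to J(M)$. We give a short, self-contained proof. When no condition is put on the left leg, the spans form a slice category, and the left leg is ikeo exactly for its terminal objects. Only sums and finite limits are involved, so the proof also works under weaker assumptions on the base category.
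\end{abstract}

\maketitle

\section{Introduction}

\begin{blanko}[Quasisymmetric functions]
The coalgebra $\QSym$ of quasisymmetric functions \cite{Gessel,MR} has a basis indexed by words in the positive integers. It comultiplies a word by cutting it in two in all possible ways, and it is graded by the sum of the letters. A linear functional on a connected graded coalgebra is called a \emph{zeta function} if it restricts to the counit in degree zero. The \emph{special} zeta function of $\QSym$ is the indicator function of the words with at most one letter. Aguiar, Bergeron, and Sottile \cite{ABS} found that it is universal:

\begin{untheorem}
Every zeta function on a connected graded coalgebra $C$ is induced from the special one along exactly one graded coalgebra map $C\to\QSym$.
\end{untheorem}
\end{blanko}

\begin{blanko}[The objective version]
Hackney, Kock, and Steinebrunner \cite{HKS} recently proved this theorem at the level of the combinatorial objects themselves. Coalgebras become decomposition spaces \cite{GKT1}, also known as $2$-Segal spaces \cite{DK}. Coalgebra maps become spans with an ikeo left leg and a culf right leg, in accordance with a theorem of G\"odicke \cite{Godicke}. A grading of $X$ is a conservative map to a fixed decomposition space $M$. A zeta function is a factorization $X_0\to F\to X_1$ of $s_0$ in which $X_0$ is the part of $F$ over the degenerate edges. The role of $\QSym$ is played by the free decomposition space $J(M)$ generated by the nondegenerate simplices of $M$, a construction of G\'alvez-Carrillo, Kock, and Tonks (see \cite{HK} and \cite[\S3]{HKS}).
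\end{blanko}

The purpose of this paper is to give a short proof of their result.

\begin{letterthm}[Hackney--Kock--Steinebrunner]\label{intro theorem}
Let $M$ be a complete decomposition space with indecomposable identities. Let $X$ be a decomposition space with a conservative map to $M$ and a zeta function $F$. Then the space of ikeo-culf spans $X\leftarrow W\to J(M)$ over $M$ along which the special zeta function induces $F$ is contractible.
\end{letterthm}

For $M=B\N$, the target $J(M)$ is the decomposition space $Q$ of quasisymmetric functions. We prove the theorem in its general form \cite[Theorem~14.1]{HKS}, over a base category $\E$, as Theorem~\ref{main theorem}.

\begin{blanko}[The idea of the proof]
Write $F=X_0+U$. Let $X[U]$ consist of the simplices of $X$ with a label from $U$ on each principal edge:
\[
X[U]_r=X_r\times_{X_1^r}U^r .
\]
Now consider all graded spans $X\leftarrow W\to J(M)$ with culf right leg, asking nothing of the left leg. Being culf over a free decomposition space, $W$ is itself free, say on $B$. The two legs together then amount to a single map $B\to X[U]$. Finally, the left leg is ikeo if and only if this map is an equivalence. This gives existence and uniqueness at once.

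The classical model for this argument is that a map from a conilpotent coalgebra to a tensor coalgebra is determined by its one-letter component \cite[\S1.2]{LV}. The proof in \cite{ABS} uses the dual fact.
\end{blanko}

\begin{blanko}[Relation to earlier work]
The only previous proof we know of is that of \cite{HKS}. It passes through presheaves on an intermediate category $\Tcontr$ of contractive maps, which contains the degeneracies. Carrying the degeneracies along requires a theory of sturdy presheaves (\S7 there), a standardization that must be shown to be ikeo and conservative (\S9), a comparison of three left Kan extensions (\S\S10--11), an Eilenberg--Zilber theory (\S12), and a study of colimits over categories of surjections (\S13). We instead discard the summand $X_0$ of $F$ at the outset. The category $\Tcontr$ and its theory are then not needed, and the only colimits left are sums.

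The definitions, the formula for $\lilj_!$, and the final formula for $W$ are from \cite{HKS}, and our three main tools have predecessors.
\begin{itemize}
\item Lemma~\ref{culf lemma} is a case of \cite[Theorem~11.6]{HKS}, which extends the main theorem of \cite{HK}. We prove it by the same unit--counit method as \cite{HKS}.
\item Lemma~\ref{ikeo lemma} replaces \cite[Proposition~13.3]{HKS}. It borrows a rectangle from \cite[Lemma~13.2]{HKS} and a cancellation from \cite[Lemma~3.1.1]{Crapo}.
\item Lemma~\ref{label lemma} is modeled on the standardization of \cite[\S9]{HKS}. In the absence of degeneracies, the right Kan extension it needs is just a power.
\end{itemize}
What is new is the way they combine in Lemma~\ref{main lemma}. All three are proved in full below. Beyond general $\infty$-category theory, the only result we quote is that the nerve of a category is $2$-Segal.
\end{blanko}

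\begin{blanko}[Overview]
Section~\ref{sec definitions} contains the definitions. Section~\ref{sec lke} describes culf maps into, and ikeo maps out of, a free decomposition space. Section~\ref{sec labels} constructs $X[U]$ and $J(M)$, and Section~\ref{sec main} proves the theorem. Appendix~\ref{app}, on which the proof does not depend, checks that our formulation agrees with that of \cite{HKS}.
\end{blanko}

\begin{blanko}[Base category assumptions]\label{base}
Throughout, $\E$ is a category or $\infty$-category with finite limits and countable sums, and $\pre(\mathcal C)$ is the $\infty$-category of $\E$-valued presheaves on $\mathcal C$. We assume that countable sums are \emph{extensive}: pullback along the inclusions gives an equivalence $\E_{/\sum S_a}\simeq\prod\E_{/S_a}$. The bases of \cite{HKS}, which also have universal small colimits, are all of this kind.

We call the pullback of $Y\to\sum S_a$ to $S_a$ the \emph{part of $Y$ over $S_a$}. Extensivity says that $Y$ is the sum of its parts, and that the parts of a sum of maps $Y_a\to S_a$ are the $Y_a$. We use its usual consequences freely:
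\begin{itemize}
\item Sum inclusions are monomorphisms, distinct summands have empty pullback, and an object with a map to $\varnothing$ is empty.
\item Finite products distribute over sums, and regarding countable sets as sums of copies of $1$ preserves pullbacks.
\item A sum of maps is an equivalence if and only if each summand is. A square, one of whose sides is a sum of maps $Y_a\to S_a$, is a pullback if and only if its restriction to each $Y_a\to S_a$ is.
\end{itemize}
\end{blanko}

\subsection*{AI statement}
This paper was written by an AI system.

\section{Gradings, zeta functions, and ikeo-culf spans}\label{sec definitions}

The notions in this section are taken from \cite[\S\S6--9]{HKS}.

\begin{blanko}[The expanded simplex category]
A map in $\simpl$ is \emph{active} if it preserves both endpoints, and \emph{inert} if it is the inclusion of an interval. Each map is uniquely an active map followed by an inert one. The inert maps $[1]\to[n]$ are the $n$ \emph{principal edges}, and the active map $[1]\to[n]$ is the \emph{long edge}.

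The category $\Tsimpl$ is obtained from $\simpl$ by adjoining an object $\T$ and a factorization
\[
[1]\xrightarrow{\ \varphi\ }\T\xrightarrow{\ \varsigma\ }[0]
\]
of the codegeneracy $\sigma^0$. Its maps outside $\simpl$, listed without repetition, are $\id_\T$, the $\varphi\alpha$ for $\alpha\colon[n]\to[1]$, the $\beta\varsigma$ for $\beta\colon[0]\to[n]$, and $\varphi\delta^0\varsigma$ and $\varphi\delta^1\varsigma$. A presheaf $X\in\pre(\Tsimpl)$ has an underlying simplicial object, and $X_0\to X_\T\to X_1$ records the zeta function.
\end{blanko}

\begin{blanko}[Conditions on presheaves]
A presheaf $X\in\pre(\Tsimpl)$
\begin{itemize}
\item is \emph{$2$-Segal} if it takes the pushouts in $\simpl$ of active maps along inert maps to pullbacks;
\item is \emph{standard} if $\varphi^*\colon X_\T\to X_1$ is an equivalence;
\item is \emph{complete} if $s_0$ is a sum inclusion, and we then write $X_1=X_0+\vec X_1$;
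\item has \emph{indecomposable identities} if $s_0s_0\colon X_0\to X_2$ exhibits $X_0$ as the pullback of $s_0\colon X_0\to X_1$ along $d_1\colon X_2\to X_1$.
\end{itemize}
\end{blanko}

\begin{blanko}[Conditions on maps]
A map $Y\to X$ of presheaves is \emph{cartesian} on an arrow if the naturality square at that arrow is a pullback. Its \emph{$n$th spine square} is given by restriction to the principal edges:
\[
\begin{tikzcd}
Y_n\rar\dar & X_n\dar\\
Y_1^n\rar & X_1^n .
\end{tikzcd}
\]
A map $Y\to X$ in $\pre(\Tsimpl)$ is
\begin{itemize}
\item \emph{conservative} if it is cartesian on the surjections of $\simpl$ and on $\varsigma$;
\item \emph{culf} if it is cartesian on the active maps of $\simpl$, on $\varsigma$, and on $\varphi$;
\item \emph{ikeo} if its spine squares are pullbacks for all $n\geq0$ and $Y_\T\to X_\T$ is an equivalence.
\end{itemize}
For an ikeo-culf span $X\leftarrow W\to Y$, the conditions at $\T$ give $X_\T\simeq W_1\times_{Y_1}Y_\T$. This is what it means for the span to induce the zeta function of $X$ from that of $Y$.
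\end{blanko}

\begin{blanko}[The category $\Gr(M)$]
For $M\in\pre(\Tsimpl)$, the objects of $\Gr(M)$ are the conservative maps $X\to M$ with $X$ $2$-Segal. Its morphisms are the ikeo-culf spans over $M$, composed by pullback as in \cite{Barwick}. The apex of such a span is automatically $2$-Segal and conservative over $M$, by the pasting law. The mapping space from $X$ to $Y$ is thus the maximal subgroupoid of
\begin{equation}\label{mapping space}
\pre(\Tsimpl)^\ikeo_{/X}\times_{\pre(\Tsimpl)_{/M}}\pre(\Tsimpl)^\culf_{/Y},
\end{equation}
where the superscripts indicate full subcategories of the slices.
\end{blanko}

\section{Left Kan extension along \texorpdfstring{$\lilj$}{j}}\label{sec lke}

Let $\lilj\colon\Tinert\to\Tsimpl$ be the inclusion of the subcategory generated by the inert maps of $\simpl$ and $\varphi$. Its maps outside $\simpl$ are $\id_\T$, $\varphi$, $\varphi\delta^0$, and $\varphi\delta^1$. Spine squares and standardness make sense for presheaves on $\Tinert$, and we write $\pre(\Tinert)^\std$ for the full subcategory of standard presheaves.

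\begin{blanko}[Cuts]\label{cuts}
By a \emph{cut} we mean an active map of $\simpl$, or $\varsigma$, or $\id_\T$. Cuts are closed under composition. A cut $\alpha\colon[n]\to[r]$ is the same as a tuple $(r_1,\dots,r_n)\in\N^n$ with sum $r$, via $r_i=\alpha(i)-\alpha(i-1)$.

Every map of $\Tsimpl$ is uniquely a cut followed by a map of $\Tinert$. For $\alpha$ in $\simpl$, and for $\varphi\alpha$, this comes from the active-inert factorization of $\alpha$. For $\beta\varsigma$ and $\varphi\delta^i\varsigma$ the cut is $\varsigma$.
\end{blanko}

\begin{blanko}[The formula for $\lilj_!$]\label{formula}
By \ref{cuts}, for $e\in\Tsimpl$ the comma category $e\downarrow\lilj$ has one component for each cut out of $e$, and the cut is initial in its component. So the pointwise left Kan extension of any $B\in\pre(\Tinert)$ exists, and
\[
(\lilj_!B)_e=\sum_{\text{cuts }\alpha\colon e\to d}B_d .
\]
The inclusion of the summand $\alpha$ is the unit $B_d\to(\lilj_!B)_d$ followed by $\alpha^*$. Explicitly,
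\[
(\lilj_!B)_n=\sum_{(r_1,\dots,r_n)\in\N^n}B_{r_1+\dots+r_n},
\qquad
(\lilj_!B)_\T=B_0+B_\T .
\]
To apply $\gamma^*$ to the summand $\alpha$, factor $\alpha\gamma=\lambda\alpha'$ as in \ref{cuts} and map by $\lambda^*$ to the summand $\alpha'$. For example, $\varphi$ acts by $\id+\varphi^*\colon B_0+B_\T\to B_0+B_1\subset(\lilj_!B)_1$.

If $\gamma$ is a cut then $\lambda$ is an identity, so $\gamma^*$ only reindexes summands. By extensivity it is then a base change of the map of indexing sets. In other words, $\lilj_!B\to\lilj_!1$ is cartesian on cuts, and by the pasting law so is the image under $\lilj_!$ of any map $B\to A$.

The simplicial object underlying $\lilj_!1$ is the nerve $B\N$ of $(\N,+)$, and nerves are $2$-Segal \cite[Proposition~3.7]{GKT1}. By the pasting law again, \emph{every $\lilj_!B$ is $2$-Segal}, as in \cite[Corollary~2.3.3]{HK}.
\end{blanko}

\begin{lemma}\label{culf lemma}
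If $A\in\pre(\Tinert)$ is standard, then $\lilj_!$ induces an equivalence
\[
\pre(\Tinert)^\std_{/A}\simeq\pre(\Tsimpl)^\culf_{/\lilj_!A}.
\]
\end{lemma}

\begin{proof}
The functor $\lilj_!\colon\pre(\Tinert)_{/A}\to\pre(\Tsimpl)_{/\lilj_!A}$ has the right adjoint $W\mapsto A\times_{\lilj^*\lilj_!A}\lilj^*W$ \cite[Proposition~5.2.5.1]{HTT}. At an object $d$, this extracts the part of $W_d$ over the summand $\id_d$. For $W=\lilj_!B$ that part is $B_d$. So the unit is an equivalence, and the functor is fully faithful.

Its values are cartesian on cuts by \ref{formula}. Conversely, let $W\to\lilj_!A$ be cartesian on cuts, and let $B$ be its image under the right adjoint. For each cut $\alpha\colon e\to d$, both squares in
\[
\begin{tikzcd}
B_d\rar\dar & W_d\rar{\alpha^*}\dar & W_e\dar\\
A_d\rar & (\lilj_!A)_d\rar{\alpha^*} & (\lilj_!A)_e
\end{tikzcd}
\]
are pullbacks. Hence $B_d$ is the part of $W_e$ over the summand $\alpha$, and the counit $\sum_\alpha B_d\to W_e$ is an equivalence. The essential image therefore consists of the maps that are cartesian on cuts.

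Such a map $\lilj_!B\to\lilj_!A$ is culf precisely when it is also cartesian on $\varphi$. Since $A$ is standard, $\varphi^*$ identifies $(\lilj_!A)_\T$ with the summand $A_0+A_1$ of $(\lilj_!A)_1$. The part of $(\lilj_!B)_1$ over this summand is $B_0+B_1$. So the condition is that $\id+\varphi^*\colon B_0+B_\T\to B_0+B_1$ be an equivalence, that is, that $B$ be standard.
\end{proof}

\begin{lemma}\label{ikeo lemma}
Let $X\in\pre(\Tsimpl)$ be $2$-Segal. The spine squares of a map $B\to\lilj^*X$ are all pullbacks if and only if those of its adjunct $\lilj_!B\to X$ are.
\end{lemma}

\begin{proof}
By \ref{formula} and distributivity, the map $(\lilj_!B)_n\to(\lilj_!B)_1^n$ is a sum over the cuts $\alpha=(r_1,\dots,r_n)\colon[n]\to[r]$. The summand $B_r\to\prod_iB_{r_i}$ restricts to the consecutive intervals of lengths $r_1,\dots,r_n$. So the spine squares of the adjunct are all pullbacks if and only if the outer rectangle of
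\[
\begin{tikzcd}
B_r\rar\dar\drar[phantom,"S_\alpha"] & X_r\rar{\alpha^*}\dar & X_n\dar\\
\prod_iB_{r_i}\rar & \prod_iX_{r_i}\rar & X_1^n
\end{tikzcd}
\]
is a pullback for all $n\geq0$ and all $\alpha$. Here the lower right map takes long edges.

The right square is always a pullback. Indeed, $[r]$ is built from $[n]$ by $n$ active-inert pushouts, the $i$th of which replaces the $i$th principal edge by $[r_i]$. As $X$ is $2$-Segal, $X_r$ is built from $X_n$ by pulling back the $n$ maps $X_{r_i}\to X_1$ one after another, which gives $X_n\times_{X_1^n}\prod_iX_{r_i}$.

The condition on the adjunct is therefore that every $S_\alpha$ be a pullback. For $\alpha=\id_{[r]}$, the square $S_\alpha$ is the $r$th spine square of $B\to\lilj^*X$, which proves one implication. For the other, paste the product of the spine squares of degrees $r_1,\dots,r_n$ below $S_\alpha$. The result is the spine square of degree $r$. So if all spine squares of $B\to\lilj^*X$ are pullbacks, then $S_\alpha$ is one too.
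\end{proof}

\section{Labeled simplices}\label{sec labels}

One construction provides the generators of both $J(M)$ and the universal span.

\begin{lemma}\label{label lemma}
Let $X\in\pre(\Tsimpl)$, and let $V\to X_\T$ be a map in $\E$. There is a standard presheaf $X[V]\in\pre(\Tinert)$ with a map to $\lilj^*X$ such that
\[
X[V]_\T=V,\qquad X[V]_r=X_r\times_{X_1^r}V^r ,
\]
the latter pullbacks being the spine squares of this map. Naturally in $B\in\pre(\Tinert)^\std$, we have
\[
\map(B,X[V])\simeq\map(B,\lilj^*X)\times_{\map(B_\T,X_\T)}\map(B_\T,V).
\]
\end{lemma}

\begin{proof}
Let $\lilu$ be the inclusion into $\Tinert$ of the full subcategory $\{\varphi\colon[1]\to\T\}$. A presheaf $P$ on this subcategory is an arrow $P_\T\to P_1$. The comma category $\lilu\downarrow[r]$ is the discrete set of principal edges, so right Kan extension is given by
\[
(\lilu_*P)_r=P_1^r,\qquad(\lilu_*P)_\T=P_\T .
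\]
For the constant presheaf $\underline V$ we have $\map(\underline V,P)\simeq\map(V,P_\T)$. In particular $V\to X_\T$ gives a map $\underline V\to\lilu^*\lilj^*X$, and we put
\[
X[V]=\lilj^*X\times_{\lilu_*\lilu^*\lilj^*X}\lilu_*\underline V .
\]
This has the stated values, and it is standard since $\lilu^*X[V]\simeq\underline V$. If $B$ is standard, then $\lilu^*B$ is constant, so $\map(B,\lilu_*P)\simeq\map(B_\T,P_\T)$. Applying $\map(B,-)$ to the defining pullback now gives the formula.
\end{proof}

\begin{definition}\label{def J}
Let $M\in\pre(\Tsimpl)$ be standard and complete, so that $M_\T\simeq M_1=M_0+\vec M_1$, with $\varsigma^*$ as the first inclusion. Put
\[
\vec M=M[\vec M_1],\qquad J(M)=\lilj_!\vec M ,
\]
and let $J(M)\to M$ be the adjunct of $\vec M\to\lilj^*M$.
\end{definition}

Thus $\vec M_r$ consists of the $r$-simplices with no degenerate principal edge. The map $J(M)_1=\sum_r\vec M_r\to M_1$ takes long edges. The special zeta function is the inclusion of $J(M)_\T=\vec M_0+\vec M_1$ into $J(M)_1$.

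\section{The main theorem}\label{sec main}

\begin{theorem}\label{main theorem}
If $M\in\pre(\Tsimpl)$ is $2$-Segal, standard, and complete, and has indecomposable identities, then $J(M)\to M$ is terminal in $\Gr(M)$.
\end{theorem}

\begin{proof}
It belongs to $\Gr(M)$ by \ref{formula} and Lemma~\ref{object lemma} below. Let $X$ be any object of $\Gr(M)$. By Lemma~\ref{main lemma}, the category \eqref{mapping space} for $Y=J(M)$ is the full subcategory of terminal objects in a slice category. It is nonempty, and hence a contractible groupoid \cite[Proposition~1.2.12.9]{HTT}.
\end{proof}

\begin{lemma}\label{object lemma}
For $M$ as in Theorem~\ref{main theorem}, the map $J(M)\to M$ is conservative.
\end{lemma}

\begin{proof}
The map is an equivalence at $[0]$ and at $\T$, so it is cartesian on $\varsigma$. In a $2$-Segal presheaf, each degeneracy $s_i$ is the pullback along a principal edge of the degeneracy $s_0$ from vertices to edges. Since $J(M)$ and $M$ are both $2$-Segal, it remains to show that the map is cartesian on $\sigma^0\colon[1]\to[0]$.

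We have $J(M)_1\times_{M_1}M_0=\sum_rP_r$, where $P_r=\vec M_r\times_{M_1}M_0$ is formed using the long edge. Since $s_0$ is a monomorphism, the diagonal $J(M)_0=M_0\to P_0$ is an equivalence. So we must show that $P_r$ is empty for $r\geq1$.

Restriction to the vertices $(0,1,r)$ gives a map $P_r\to M_2$ whose composite with $d_1$ factors through $s_0$. By indecomposability of identities, this map factors through $s_0s_0$. Hence the first principal edge $P_r\to M_1$ factors through $d_2s_0s_0=s_0$. It also factors through $\vec M_1$, by the definition of $\vec M_r$. Therefore $P_r$ maps to $M_0\times_{M_1}\vec M_1=\varnothing$.
\end{proof}

\begin{lemma}\label{main lemma}
Let $M$ be standard and complete, let $X$ be $2$-Segal, and let $X\to M$ be conservative. Put $U=X_\T\times_{M_\T}\vec M_1$, and let
\[
\K=\pre(\Tsimpl)_{/X}\times_{\pre(\Tsimpl)_{/M}}\pre(\Tsimpl)^\culf_{/J(M)}
\]
be the category of spans $X\leftarrow W\to J(M)$ over $M$ with culf right leg. Then
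\[
\K\simeq\pre(\Tinert)^\std_{/X[U]},
\]
and a span is terminal in $\K$ if and only if its left leg is ikeo.
\end{lemma}

\begin{proof}
By Lemma~\ref{culf lemma} we may replace the second factor of $\K$ by $\pre(\Tinert)^\std_{/\vec M}$, writing $W=\lilj_!B$. The functor $\K\to\pre(\Tinert)^\std$ that remembers only $B$ is a right fibration, because slice projections are. By the adjunction $\lilj_!\dashv\lilj^*$, its fiber over $B$ is
\begin{align*}
&\map(B,\lilj^*X)\times_{\map(B,\lilj^*M)}\map(B,\vec M)\\
&\qquad\simeq\map(B,\lilj^*X)\times_{\map(B_\T,M_\T)}\map(B_\T,\vec M_1)
 &&\text{(Lemma~\ref{label lemma} for $M$)}\\
&\qquad\simeq\map(B,\lilj^*X)\times_{\map(B_\T,X_\T)}\map(B_\T,U)
 &&\text{(definition of $U$)}\\
&\qquad\simeq\map(B,X[U])
 &&\text{(Lemma~\ref{label lemma} for $X$).}
\end{align*}
These equivalences are natural in $B$, so the right fibration is represented by $X[U]$. This is the first claim. They also commute with the projections to $\map(B,\lilj^*X)$, so the span corresponding to $g\colon B\to X[U]$ has as its left leg the adjunct of
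\[
B\xrightarrow{\ g\ }X[U]\longrightarrow\lilj^*X .
\]
We must show that this leg is ikeo if and only if $g$ is an equivalence.

Since $X\to M$ is cartesian on $\varsigma$, the splitting $M_\T=M_0+\vec M_1$ pulls back to $X_\T=X_0+U$. At $\T$ the left leg is therefore
\begin{equation}\label{leg at T}
g_0+g_\T\colon B_0+B_\T\longrightarrow X_0+U .
\end{equation}
By Lemma~\ref{ikeo lemma}, the left leg is ikeo if and only if \eqref{leg at T} and all the maps
\begin{equation}\label{leg at r}
B_r\longrightarrow X_r\times_{X_1^r}B_1^r\qquad(r\geq0)
\end{equation}
are equivalences. This holds when $g$ is an equivalence, by Lemma~\ref{label lemma}. Conversely, suppose it holds. Then $g_\T$ is an equivalence by \eqref{leg at T}. So is $g_1\colon B_1\to U$, because $B$ and $X[U]$ are standard. But then \eqref{leg at r} is identified with $g_r$, so $g$ is an equivalence.
\end{proof}

\begin{blanko}[The universal span]
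Taking $g$ to be the identity, we find $W=\lilj_!X[U]$. For $\E$ the $\infty$-category of spaces, Theorem~\ref{main theorem} is Theorem~\ref{intro theorem}, with $F=X_\T$ and $U=F\smallsetminus X_0$. When moreover $M=B\N$, the span in degree $1$ reads
\[
X_1\longleftarrow\sum_{r\geq0}X_r\times_{X_1^r}(F\smallsetminus X_0)^r\longrightarrow\sum_{r\geq0}\N_+^r=Q_1 .
\]
It splits an element into $r$ pieces, weights each piece by the zeta function minus the counit, and records the word of degrees. This is the recipe of Aguiar, Bergeron, and Sottile; see \cite[\S15]{HKS} for the passage to cardinalities.
\end{blanko}

\appendix

\section{Comparison with the original formulation}\label{app}

Theorem~14.1 of \cite{HKS} differs from Theorem~\ref{main theorem} in the wording of two hypotheses and in its description of $J(M)$. We check that it follows from Theorem~\ref{main theorem}. Here $\E$ has small colimits, as in \cite{HKS}.

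\begin{blanko}[The hypotheses]
In \cite{HKS}, $M$ is assumed \emph{completely sturdy}. By definition this includes that all degeneracies are sum inclusions, so $M$ is complete in our sense.

The $2$-Segal condition is phrased there using all active-inert pushouts that exist in $\Tsimpl$. As noted there, this is the same condition, for the following reason. Pushouts in $\simpl$ remain pushouts in $\Tsimpl$, since $\hom([n],\T)\cong\hom([n],[1])$. The only other nontrivial candidates reduce to pushouts of $\varphi$ along a principal edge $[1]\to[m]$ with $m\geq2$. Such a pushout would have $\T$ as a retract, and so would be $\T$. This is impossible, because the map $[m]\to[m-1]$ collapsing that edge is not constant, and so does not factor through $\T$.
\end{blanko}

\begin{blanko}[Contractive maps]
Let $\Tcontr\subset\Tsimpl$ consist of all maps to or from $\T$, together with the maps $f$ of $\simpl$ satisfying $f(i+1)\leq f(i)+1$ for all $i$. Write $\lilh\colon\Tinert\to\Tcontr$ and $\lilk\colon\Tcontr\to\Tsimpl$ for the inclusions. The terminal object of \cite{HKS} is the counit $\lilk_!\lilk^*M\to M$. The following is the case we need of \cite[Corollary~12.9]{HKS}.
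\end{blanko}

\begin{proposition}
If $M$ is $2$-Segal, standard, and complete, then $J(M)\simeq\lilk_!\lilk^*M$ over $M$.
\end{proposition}

\begin{proof}
A map lies in $\Tcontr$ if and only if its cut does. The cuts in $\Tcontr$ are $\varsigma$, $\id_\T$, and the tuples with entries in $\{0,1\}$. By the argument of \ref{formula}, the canonical map $\lilh_!\vec M\to\lilk^*J(M)$ is the inclusion of the summands indexed by these cuts.

In particular $(\lilh_!\vec M)_\T=M_0+\vec M_1\simeq M_\T$, and $(\lilh_!\vec M)_n$ is the part of $J(M)_n$ over the summand $(M_0+\vec M_1)^n$ of $J(M)_1^n$. The spine squares of $J(M)\to M$ are pullbacks by Lemma~\ref{ikeo lemma}, so this part is
\[
M_n\times_{M_1^n}(M_0+\vec M_1)^n\simeq M_n .
\]
Hence the adjunct $\lilh_!\vec M\to\lilk^*M$ of $\vec M\to\lilj^*M$ is an equivalence. Now apply $\lilk_!$ and use $\lilk_!\lilh_!=\lilj_!$.
\end{proof}

\end{document}
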